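# Sharp coverage bounds in one-shot federated conformal prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-shot federated conformal prediction, $m$ agents with $n$ calibration scores each send one message to a server, which must return a distribution-free prediction set. We compare the resulting excess coverage with that of a server holding all $N=mn$ scores. Under training-conditional validity, as $m,n\to\infty$, the minimax excess is $\sqrt{\pi/2}$ times the centralized one if each agent discloses one score, and the quantile-of-quantiles method attains it. If agents may disclose two scores, the loss vanishes, even when at most $m$ scores are sent in total. We also prove a finite-sample bound for arbitrary local sample sizes. Under marginal validity, we disprove the conjecture of Humbert, Le Bars, Bellet and Arlot that the best quantile-of-quantiles has excess $O(1/N)$. We then show that agent-dependent orders give exactly the centralized bound $1/(N+1)$.

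## 1. Introduction

### 1.1. Problem statement and motivation

Fix a nonconformity score function $s$. Agent $j\in[m]:=\{1,\dots,m\}$ holds $n_j\ge1$ calibration scores, and $N=\sum_jn_j$. These scores and the test score $s(X,Y)$ are i.i.d. with unknown cdf $F$. After one round of communication, the server chooses a threshold $\bar S$ and returns $\widehat{\mathcal C}(x)=\{y:s(x,y)\le\bar S\}$. Given the calibration data, this set has coverage $F(\bar S)$.

Let $\alpha,\beta\in(0,1)$, and write $p=1-\alpha$ throughout. The set is *marginally valid* if $\mathbb E F(\bar S)\ge p$ for every $F$. It is *training-conditionally valid* if
$$\mathbb P\big(F(\bar S)\ge p\big)\ge1-\beta\qquad\text{for every }F.\tag{1}$$
Coverage above $p$ enlarges the set needlessly, so it should be kept small. For continuous $F$, centralized split conformal prediction has marginal excess below $1/(N+1)$ and training-conditional excess of order $N^{-1/2}$ [3, 4].

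Humbert, Le Bars, Bellet and Arlot [1, Section 4] bound the excess of their federated algorithms QQM and QQC. For continuous $F$, equal sizes $n_j=n$, and $m,n$ large enough, they prove
$$\text{QQM:}\qquad \mathbb EF(\bar S)-p\le\frac{27}{(2m+1)\sqrt{n+2}},\tag{2}$$
$$\text{QQC:}\qquad \mathbb P\left(F(\bar S)-p\le\frac{12\max\{2\sqrt{\log(1/\beta)},1\}}{\sqrt{(m+2)(n+2)}}\right)\ge1-\beta.\tag{3}$$
They conjecture that (2) can be improved to $O(1/(mn))$. The bound (3) has the centralized order, but it does not say whether federation costs a constant factor. We answer both questions.

### 1.2. Related works

The quantile-of-quantiles (QQ) estimator is due to [2], and [1] is the work closest to ours. Later papers address other goals, such as group-conditional coverage [6] and covariate shift [5]. The latter uses a weighted QQ, with asymptotic guarantees. We know of no improvement of (2) or (3).

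Receiving one order statistic from each agent is a form of ranked set sampling. Dümbgen and Zamanzade [7] compare several estimators in that model, for fixed $n$. The factor $\pi/2$ is familiar from medians of local estimators [8] and from one-bit mean estimation [9]. Those results do not give a lower bound here, because our server sees real numbers. Indeed, averaging local quantiles can be first-order efficient when $F$ is smooth [10].

Two of our proofs adapt ideas from other fields. The finite-sample bound views calibration as decentralized detection [11] and uses the fusion weights of Chair and Varshney [12]. For general distributions, one-bit quantization can lose a logarithmic factor in squared Hellinger distance [13]; we show that for binomials it loses at most a factor two in the Bhattacharyya exponent. The lower bound uses Ramsey's theorem to reduce to comparison-based rules, as in [14, 15].

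### 1.3. Contributions

For marginal guarantees, in Section 3:

- The conjecture is false for every $\alpha$, and the rate $m^{-1}n^{-1/2}$ in (2) is sharp (Theorem 2).
- Letting the orders depend on the agent gives an excess below $1/(N+1)$ for all $m$ and $n$. For unequal sizes, it is below $2/(N+1)$ (Theorem 3).

For training-conditional guarantees, in Section 4:

- We replace (3) by a bound at least four times smaller, which needs no condition on the sample sizes. Its leading constant is optimal for QQC (Theorem 4).
- Our main result gives the exact asymptotic minimax excess. It is $\sqrt{\pi/2}$ times the centralized one with one score per agent, and equal to the centralized one with two (Theorem 5).

## 2. Preliminaries

### 2.1. Quantile-of-quantiles

Let $F_{\ell:n}$ and $f_{\ell:n}$ be the cdf and density of the $\mathrm{Beta}(\ell,n-\ell+1)$ law, so that $F_{\ell:n}(t)=\mathbb P(\mathrm{Bin}(n,t)\ge\ell)$. Let $\Phi$ and $\varphi$ be the standard normal cdf and density, and $z_\beta=\Phi^{-1}(1-\beta)$.

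In the QQ rule with orders $(\boldsymbol\ell,k)$, agent $j$ sends its $\ell_j$-th smallest score, and the server outputs the $k$-th smallest value received. An order statistic of order below $1$ is $-\infty$, and one of order above the sample size is $+\infty$. For uniform scores, these values are read as $0$ and $1$.

We represent the scores as $F^{-1}(U_{i,j})$ with i.i.d. uniform $U_{i,j}$, and write $T$ for the output of a rule applied to the $U_{i,j}$. All our algorithms satisfy
$$F(\bar S)\ge T,\qquad\text{with equality when $F$ is continuous.}\tag{4}$$
For QQ and weighted QQ rules, this holds because $\bar S=F^{-1}(T)$. It is therefore enough to study uniform scores.

Write $M(\boldsymbol\ell,k)=\mathbb ET$ for the QQ rule. This quantity is nondecreasing in each order, and it has a closed form [1, Section 5]. For equal sizes and a common order $\ell$, we write $T_{\ell,k}$ and $M_{\ell,k}$. The two algorithms of [1] choose $(\ell,k)\in[n]\times[m]$ as follows, and output $+\infty$ if no pair qualifies.

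- QQM minimizes $M_{\ell,k}$ subject to $M_{\ell,k}\ge p$.
- QQC minimizes the $(1-\beta)$-quantile of $T_{\ell,k}$ subject to $\mathbb P(T_{\ell,k}<p)\le\beta$.

### 2.2. Protocols and performance measure

One real number can encode a whole sample, so we measure communication by the number of scores disclosed.

**Definition 1.** In a *$b$-score protocol*, each agent computes from its own scores a message in a finite set of arbitrary size. The message specifies at most $b$ ranks. The agent sends the message together with its order statistics of those ranks. The server outputs any measurable function $\bar S\in[-\infty,+\infty]$ of what it receives. Every party may use private randomness.

The *excess* $\mathcal E(\Pi)$ of a protocol $\Pi$ is the supremum, over continuous $F$, of the $(1-\beta)$-quantile of $F(\bar S)-p$. For equal sizes, $\mathcal E_b(m,n)$ is the infimum of $\mathcal E(\Pi)$ over the $b$-score protocols satisfying (1).

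Thus QQC is a 1-score protocol, and $b=n$ is the centralized setting.

## 3. Marginal guarantees

### 3.1. A common local order

Assume equal sizes, and let $\Delta_{m,n}=\min\{M_{\ell,k}-p:M_{\ell,k}\ge p\}$ be the excess of QQM.

**Theorem 2.** *Let $\alpha\in(0,1)$ and $n\ge1$.*

*(i) We have*
$$\limsup_{m\to\infty}\,m\Delta_{m,n}\ge\frac{\min\{\alpha,1-\alpha\}}{11\sqrt n}.$$

*(ii) If $\alpha$ is transcendental, this upper limit equals $1/\max_\ell f_{\ell:n}(p)$. Moreover, for $y\ge0$, the set $\{m:mn\Delta_{m,n}>y\}$ has natural density*
$$\prod_{\ell=1}^n\big(1-yf_{\ell:n}(p)/n\big)_+\le e^{-y}.$$

The proof is in Appendix B.1. By (i), no bound $\Delta_{m,n}\le C(\alpha)/(mn)$ holds for all large $m$ and $n$. The upper limit in (ii) is asymptotic to $\sqrt{2\pi\alpha(1-\alpha)/n}$ as $n\to\infty$. Part (ii) also shows that the conjectured order is correct for most $m$, in line with the simulations of [1].

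### 3.2. Agent-dependent orders

The centralized bound can be recovered within the QQ family, without randomization. We now allow arbitrary sizes, and assume $\alpha\ge1/(N+1)$. As in the centralized case, this condition is needed for some score to be a valid threshold.

**Algorithm 1 (QQM+).**

1. Set $\ell_j=\lceil n_j(N+1)p/N\rceil$. Let $k$ be the largest element of $\{0,\dots,m\}$ with $M(\boldsymbol\ell,k)<p$. Let $J_+$ be the set of $j$ for which replacing $\ell_j$ alone by $n_j+1$ gives $M(\boldsymbol\ell,k)\ge p$. Let $J_-=[m]\setminus J_+$.
2. If $\sum_{j\in J_+}n_j\ge N/2$, raise each $\ell_j$, $j\in J_+$, in turn as far as possible while keeping $M(\boldsymbol\ell,k)<p$. Then add one to the $\ell_j$, $j\in J_+$, that increases $M$ least. Output $(\boldsymbol\ell,k)$.
3. Otherwise, lower each $\ell_j$, $j\in J_-$, in turn as far as possible while keeping $M(\boldsymbol\ell,k+1)\ge p$. Output $(\boldsymbol\ell,k+1)$.

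**Theorem 3.** *The QQ rule returned by Algorithm 1 is marginally valid and has a finite threshold. For continuous $F$,*
$$1-\alpha\le\mathbb EF(\bar S)<1-\alpha+\frac{C}{N+1},$$
*with $C=1$ if the $n_j$ are equal and $C=2$ in general.*

The proof is in Appendix B.2. The case $m=1$ shows that $C=1$ is optimal. The orders do not depend on the data, and bisection finds them with $O(m\log(N+1))$ evaluations of $M$.

## 4. Training-conditional guarantees

### 4.1. A bound for all sample sizes

For $0<u<v<1$, put
$$\omega(u,v)=\log\frac{v(1-u)}{u(1-v)},\qquad\chi(u,v)=\log\frac{1-u}{1-v}.$$
Note that $0<\chi<\omega$.

**Algorithm 2 (weighted QQ).** Let $\theta=\arcsin\sqrt p$ and $x=2\sqrt{\log(1/\beta)/N}$. If $\theta+x\ge\pi/2$, output $+\infty$. Otherwise set $p'=\sin^2(\theta+x)$ and proceed as follows.

1. Agent $j$ sends its score $V_j$ of rank $\ell_j=\lceil n_j\chi(p,p')/\omega(p,p')\rceil$.
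2. With $u_j=F_{\ell_j:n_j}(p)$ and $v_j=F_{\ell_j:n_j}(p')$, the server outputs the smallest $t$ such that
$$\sum_j\omega(u_j,v_j)\mathbf 1\{V_j\le t\}\ge\sum_j\chi(u_j,v_j).$$

**Theorem 4.** *For all $m,n_1,\dots,n_m\ge1$ and $\alpha,\beta\in(0,1)$, Algorithm 2 satisfies (1). For continuous $F$, it also satisfies $\mathbb P(p\le F(\bar S)\le p+\delta_N)\ge1-\beta$, where*
$$\delta_N=\min\left\{2\sqrt{\frac{\log(1/\beta)}N},\ \ 4\sqrt{\frac{\alpha(1-\alpha)\log(1/\beta)}N}+\frac{4\alpha\log(1/\beta)}N\right\}.$$
*For equal sizes, $\mathcal E(\mathrm{QQC})\le\delta_N$. Conversely, for each $m$ and $\alpha$,*
$$\liminf_{\beta\to0}\ \liminf_{n\to\infty}\ \frac{\mathcal E(\mathrm{QQC})}{\sqrt{\alpha(1-\alpha)\log(1/\beta)/N}}\ge4\sqrt{\frac m{m+1}}.\tag{5}$$

The proof is in Appendix C. Since $(m+2)(n+2)\le9mn$, the bound in (3) is always at least $4\delta_N$. By (5), neither the leading constant $4$ nor the constant $2$ (take $\alpha=1/2$) can be reduced in a bound for QQC that holds for all parameters.

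### 4.2. Minimax excess

From now on the sizes are equal, and $\alpha\in(0,1)$ and $\beta\in(0,1/2)$ are fixed. Set
$$e_N=2z_\beta\sqrt{\alpha(1-\alpha)/N}.$$

**Theorem 5.** *As $\min\{m,n\}\to\infty$, with no constraint on the relative growth of $m$ and $n$:*

*(i) $\mathcal E_1(m,n)\sim\mathcal E(\mathrm{QQC})\sim\sqrt{\pi/2}\;e_N$.*

*(ii) $\mathcal E_2(m,n)\sim\mathcal E_n(m,n)\sim e_N$. This is attained by deterministic 2-score protocols that satisfy (1) exactly and send at most $m$ scores in total.*

The proof is in Appendix D. For $(\alpha,\beta)=(0.1,0.2)$, the coefficients of $N^{-1/2}$ in (i) and (ii) are $0.633$ and $0.505$. The values fitted numerically in [1, Table 1] for QQC and for the centralized method are $0.637$ and $0.504$.

The idea behind (ii) is as follows. One would like to average the local quantiles on the scale of $F$, which is unknown. Two order statistics from the same agent enclose an almost known amount of $F$-mass, so a few such pairs provide a ruler for that scale. The server uses this ruler to correct its order $k$.

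**Algorithm 3 (two-score QQ).** Fix an integer $I\ge2$, and put $\varepsilon=I^{-1/2}$ and $\tilde m=\lceil m/I\rceil$. For $|i|\le I$, let
$$u_i=\Phi(i\varepsilon),\qquad\varphi_i=\varphi(i\varepsilon),\qquad w_i=\frac{\varphi_i}{\sum_{|h|\le I}\varphi_h},\qquad\lambda_i=\mathbf 1\{i\le0\}-\sum_{h=i}^Iw_h.$$
Let $\ell=\lceil np\rceil$ and $\ell'=\ell+\lceil\varepsilon\sqrt{n\alpha p}\,\rceil$, with $n$ large enough that $\ell'\le n$.

1. Every agent sends its score $A_j$ of rank $\ell$. Agents $j\le\tilde m$ also send their score $B_j$ of rank $\ell'$.
2. For $-I<i\le I$, let $\tilde A_i$ and $\tilde B_i$ be the order statistics of rank $\lceil\tilde mu_{i-1}\rceil$ of $(A_j)_{j\le\tilde m}$ and $(B_j)_{j\le\tilde m}$. With $R(t)=\#\{j\le m:A_j\le t\}$, compute
$$D_i=\frac{R(\tilde B_i)}{\varphi_i}-\frac{R(\tilde A_i)}{\varphi_{i-1}},\qquad K=\kappa+\Big\lceil\varphi_0\sum_{-I<i\le I}\lambda_iD_i\Big\rceil.$$
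If received scores are tied, take the largest $K$ over all ways of breaking the ties.
3. Output the $K$-th smallest of $A_1,\dots,A_m$.

Here $\kappa$ is the smallest integer for which $\mathbb P(T<p)\le\beta$ under uniform scores. It exists because $K-\kappa$ is bounded, and it does not depend on the data.

## 5. Discussion

The loss of QQC comes from the cap of one score per agent. No server rule and no adaptive choice of that score can remove it. A different allocation of the same total number of scores removes it asymptotically.

Some questions remain open. Theorem 5 assumes equal sizes and requires both $m$ and $n$ to grow, and its lower bound (i) does not cover shared randomness. We have not studied how to choose $I$ in finite samples. The counterexamples of Theorem 2 have $m$ much larger than $n$, so the order of $\Delta_{m,n}$ for $m$ polynomial in $n$ is undetermined. Finally, we do not know whether $C=1$ is possible in Theorem 3 for unequal sizes.

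## Appendix A. Preliminary results on order statistics

Put $\sigma=\sqrt{\alpha p/n}$. We use two classical facts [16, 17].

**(A1)** If $n\to\infty$ and $(\ell-np)/(n\sigma)\to a\in\mathbb R$, then $F_{\ell:n}(p+\sigma x)\to\Phi(x-a)$ uniformly in $x$, and $\sigma f_{\ell:n}(p+\sigma x)\to\varphi(x-a)$ uniformly on compact sets. If only $\ell/n\to p$, the uniform order statistic still satisfies $(U_{(\ell:n)}-\ell/n)/\sigma\Rightarrow\mathcal N(0,1)$.

**(A2)** For i.i.d. uniform $\xi_1,\dots,\xi_m$, let $\mathbb G(u)=m^{-1/2}\sum_j(\mathbf 1\{\xi_j\le u\}-u)$. Then $\mathbb G(\hat u)=\mathbb G(u)+o_P(1)$ whenever $\hat u\to u$ in probability. Consequently, for any possibly random index $K$ with $K/m\to u\in(0,1)$ in probability,
$$\xi_{(K)}=K/m-m^{-1/2}\mathbb G(u)+o_P(m^{-1/2}).$$

The next lemma rests on the pivotal decomposition of reliability theory [18]. Let $\mathbf e_j$ denote the $j$-th unit vector.

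**Lemma 6.** *Let $\ell_j\in[n_j]$ for all $j$, let $k\in[m]$, and write $M=M(\boldsymbol\ell,k)$. Then*
$$\sum_j\ell_j\big[M(\boldsymbol\ell+\mathbf e_j,k)-M\big]=M,\qquad\sum_j(n_j+1-\ell_j)\big[M-M(\boldsymbol\ell-\mathbf e_j,k)\big]=1-M.$$

*Proof.* Let $\pi_j(t)$ be the probability that exactly $k-1$ agents other than $j$ send a value at most $t$. Then $\mathbb P(T\le t)$ is affine in $F_{\ell_j:n_j}(t)$ with slope $\pi_j(t)$, and $T$ has density $\sum_jf_{\ell_j:n_j}\pi_j$. The binomial formula gives
$$F_{\ell:n}(t)-F_{\ell+1:n}(t)=\frac{tf_{\ell:n}(t)}\ell,\qquad F_{\ell-1:n}(t)-F_{\ell:n}(t)=\frac{(1-t)f_{\ell:n}(t)}{n+1-\ell}.$$
Since $M=\int_0^1\mathbb P(T>t)\,dt$, the $j$-th terms of the two sums are $\int tf_{\ell_j:n_j}\pi_j$ and $\int(1-t)f_{\ell_j:n_j}\pi_j$. Summing over $j$ gives $\mathbb ET$ and $\mathbb E(1-T)$. ∎

Let $\rho(u,v)=\sqrt{uv}+\sqrt{(1-u)(1-v)}$ be the affinity of two Bernoulli laws.

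**Lemma 7.** *For $0<p<p'<1$ and $\ell=\lceil n\chi(p,p')/\omega(p,p')\rceil$,*
$$\rho\big(F_{\ell:n}(p),F_{\ell:n}(p')\big)\le\rho(p,p')^{n/2}.$$

*Proof.* **Step 1.** Let $Y$ have a log-concave law on $\{0,\dots,d\}$, with mean $\nu$. Its tail is then log-concave, so $\mathbb P(Y\ge t+t')\le\mathbb P(Y\ge t)\mathbb P(Y\ge t')$. Summing over $t'\ge1$ gives $\mathbb E(Y-t)_+\le\nu\,\mathbb P(Y\ge t)$. For $z>0$,
$$z^Y=1+(z-1)Y+(z-1)^2\sum_{t\ge1}z^{t-1}(Y-t)_+,\qquad z^Y-1=(z-1)\sum_{t\ge1}z^{t-1}\mathbf 1\{Y\ge t\}.$$
Hence $\mathbb Ez^Y\le1+\nu(z-1)\mathbb Ez^Y$, that is, $1/\mathbb Ez^Y\ge1-\nu(z-1)$. Applying this at $z$ and at $1/z$ gives $1/\mathbb Ez^Y+z/\mathbb Ez^{-Y}\ge1+z$. With $z=e^h$, this reads
$$\mathbb Ee^{hY}\,\mathbb Ee^{-hY}\le\frac{\mathbb E\cosh(h(Y+1/2))}{\cosh(h/2)}.\tag{6}$$

**Step 2.** Let $P$ and $Q$ be the mass functions of $\mathrm{Bin}(n,p)$ and $\mathrm{Bin}(n,p')$. Put $r=\sum_i\sqrt{P(i)Q(i)}=\rho(p,p')^n$, and let $X$ have the binomial mass function $\sqrt{PQ}/r$. Set $h=\omega(p,p')/2$ and $i_0=n\chi(p,p')/\omega(p,p')$, so that $\sqrt{Q(i)/P(i)}=e^{h(i-i_0)}$. With $W=h(X-i_0)$, every event $C$ satisfies
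$$Q(C)=r\,\mathbb E[e^W;C],\qquad P(C)=r\,\mathbb E[e^{-W};C].$$
In particular, $\mathbb Ee^{\pm W}=1/r$.

Let $C$ range over $\{X\ge\ell\}$ and $\{X<\ell\}$. Given either event, $Y=|X-\ell+1/2|-1/2$ is log-concave on an integer interval starting at $0$, and $W$ equals $\pm hY$ plus a constant. By Jensen's inequality and (6),
$$\Big(\sum_C\sqrt{P(C)Q(C)}\Big)^2\le r^2\sum_C\mathbb P(C)\,\mathbb E[e^W\mid C]\,\mathbb E[e^{-W}\mid C]\le r^2\,\frac{\mathbb E\cosh(W+c)}{\cosh(h/2)},$$
where $c=h(i_0-\ell+1/2)$. Now $\mathbb E\cosh(W+c)=\cosh(c)/r$ and $|c|\le h/2$, so the right side is at most $r$. ∎

## Appendix B. Proofs of Section 3

### B.1. Proof of Theorem 2

**Step 1: expansion in $m$.** Fix $n$ and $\ell$. Write $u=u_\ell=F_{\ell:n}(p)$, $f=f_{\ell:n}(p)$ and $f'=f'_{\ell:n}(p)$. We have $M_{\ell,k}=\mathbb EF_{\ell:n}^{-1}(W)$ with $W\sim\mathrm{Beta}(k,m+1-k)$. If $k-mu=O(1)$, then
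$$\mathbb E(W-u)=\frac{k-mu-u}{m+1},\qquad\mathbb E(W-u)^2=\frac{u(1-u)}m+O(m^{-2}),\qquad\mathbb E|W-u|^3=O(m^{-3/2}).$$
The function $F_{\ell:n}^{-1}$ is bounded and smooth near $u$, where its first two derivatives are $1/f$ and $-f'/f^3$. Taylor's formula gives the classical expansion (see [16, Chapter 4])
$$m(M_{\ell,k}-p)=\frac{k-mu-\vartheta_\ell}f+O(m^{-1/2}),\qquad\vartheta_\ell=u+\frac{u(1-u)f'}{2f^2}.\tag{7}$$
Write $\{\cdot\}$ for the fractional part. Since $M_{\ell,k}$ increases with $k$, we get
$$m\Delta_{m,n}=\min_\ell\frac{\{-mu_\ell-\vartheta_\ell\}}{f_{\ell:n}(p)}+o(1)\tag{8}$$
along those $m$ for which every $mu_\ell+\vartheta_\ell$ is at distance at least $m^{-1/4}$ from $\mathbb Z$.

**Step 2: proof of (i).** The Beta density is log-concave, hence so are its cdf and survival function. This gives $uf'\le f^2$ and $(1-u)f'\ge-f^2$, so
$$0<u/2\le\vartheta_\ell\le(1+u)/2<1.$$
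By Dirichlet's simultaneous approximation theorem, there is a sequence $m\to\infty$ along which every $mu_\ell$ tends to $0$ modulo $1$. Along it, (8) tends to $\min_\ell(1-\vartheta_\ell)/f_{\ell:n}(p)$. It remains to bound this minimum from below.

Put $\gamma=-f'/f$ and $x_0=\min\{\alpha,p\}/(2\sqrt n)$. On $[p-x_0,p+x_0]$ we have $(\log f_{\ell:n})''\ge-x_0^{-2}$. Hence $f_{\ell:n}(p+x)\ge fe^{-\gamma x-1/2}$ for $|x|\le x_0$.

If $\gamma\le0$, then $(1-\vartheta_\ell)/f\ge(1-u)/(2f)\ge x_0/(2\sqrt e)$.

If $\gamma>0$, integrating on each side of $p$ gives
$$\frac uf\ge\frac{x_0}{\sqrt e},\qquad\frac{1-u}f\ge\frac{1-e^{-\gamma x_0}}{\gamma\sqrt e}\ge\frac{x_0}{\sqrt e\,(1+\gamma x_0)}.$$
Therefore
$$\frac{1-\vartheta_\ell}f=\frac{1-u}f\Big(1+\frac{u\gamma}{2f}\Big)\ge\frac{x_0}{2e}.$$
Since $4e<11$, (i) follows in both cases.

**Step 3: proof of (ii).** The polynomials $1,F_{1:n},\dots,F_{n:n}$ have integer coefficients and are linearly independent. As $p$ is transcendental, $1,u_1,\dots,u_n$ are linearly independent over $\mathbb Q$. By Weyl's theorem, $(mu_\ell)_\ell$ is equidistributed modulo $1$.

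So (8) holds outside a set of density zero, and it gives the product formula. The bound $e^{-y}$ follows from $\sum_\ell f_{\ell:n}=n$. Equidistribution also shows that the upper limit is at least $\min_\ell1/f_{\ell:n}(p)$. For the reverse inequality, take $k=\lceil mu_\ell+\vartheta_\ell+m^{-1/4}\rceil$ in (7). ∎

### B.2. Proof of Theorem 3

Since $0<(N+1)p\le N$, the initial orders lie in $[n_j]$. Let $J$ be the set used by the algorithm, either $J_+$ or $J_-$, and let $\eta=\sum_{j\in J}n_j/N\ge1/2$. For equal sizes, symmetry shows that $J_+$ is empty or equal to $[m]$, so $\eta=1$. Note also that $k=0$ forces $J=J_-=[m]$ and $k=m$ forces $J=J_+=[m]$. The server order used therefore lies in $[m]$.

We show that the output satisfies $p\le M<p+1/(\eta(N+1))$.

**Case $J=J_+$.** Consider $\boldsymbol\ell$ just before the last increment, and write $M=M(\boldsymbol\ell,k)<p$. By monotonicity and the definition of $J_+$, all $\ell_j\le n_j$. By construction, $M(\boldsymbol\ell+\mathbf e_j,k)\ge p$ for every $j\in J$. Moreover, $\sum_{j\in J}\ell_j\ge\eta(N+1)p$. The terms in Lemma 6 are nonnegative, so its first identity gives
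$$\min_{j\in J}\big[M(\boldsymbol\ell+\mathbf e_j,k)-M\big]\le\frac M{\eta(N+1)p}<\frac1{\eta(N+1)}.$$

**Case $J=J_-$.** Setting $\ell_j=0$ with server order $k+1$ gives the same threshold as setting $\ell_j=n_j+1$ with server order $k$. Both give the $k$-th smallest value sent by the other agents. By the definition of $J_-$ and monotonicity, the final orders therefore satisfy $\ell_j\ge1$.

Write $M(\boldsymbol\ell,k+1)=p+d$ with $d\ge0$. Lowering any $\ell_j$, $j\in J$, by one reduces $M$ by more than $d$. Put
$$W=\sum_{j\in J}(n_j+1-\ell_j)\ge\eta\big(N-(N+1)p\big).$$
The second identity of Lemma 6 gives $dW<\alpha-d$. Since $W+1\ge\eta(N+1)\alpha$, we get $d<1/(\eta(N+1))$.

Finally, at most one agent sends $+\infty$. The threshold could thus be infinite only if $k=m$. In that case $\eta=1$ and $M<p+1/(N+1)\le1$, which excludes it. We conclude by (4). ∎

## Appendix C. Proof of Theorem 4

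**Upper bound.** On $[0,\pi/2]$, the function $\sin^2$ is 1-Lipschitz and $\sin$ is concave. Hence
$$\sin^2\big(\min\{\theta+x,\pi/2\}\big)\le\min\big\{p+x,\ (\sqrt p+x\sqrt\alpha)^2\big\}=p+\delta_N.$$
This settles the case of an infinite output, and gives $p'\le p+\delta_N$ otherwise.

For uniform scores, let $P$ and $Q$ be the laws of $(\mathbf 1\{V_j\le p\})_j$ and $(\mathbf 1\{V_j\le p'\})_j$. For $y\in\{0,1\}^m$,
$$\log\frac{Q(y)}{P(y)}=\sum_j\big[\omega(u_j,v_j)y_j-\chi(u_j,v_j)\big].$$
Thus $T\le t$ exactly when $(\mathbf 1\{V_j\le t\})_j$ belongs to $\{Q\ge P\}$. By Lemma 7 and the identity $\rho(p,p')=\cos x$,
$$\mathbb P(T\le p)+\mathbb P(T>p')=\sum_y\min\{P(y),Q(y)\}\le\prod_j\rho(u_j,v_j)\le(\cos x)^{N/2}\le e^{-Nx^2/4}=\beta.$$
Together with (4), this proves the claims on Algorithm 2. For equal sizes the weights are equal, so $T=T_{\ell,k}$ for a pair $(\ell,k)$ that is feasible for QQC. Hence $\mathcal E(\mathrm{QQC})\le\delta_N$.

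**Proof of (5).** Fix $m$ and $\beta<1/2$, and let $n\to\infty$. Let $(\ell,k)$ be the pair chosen by QQC, and pass to a subsequence on which $k$ is constant. The upper bound forces $\ell/n\to p$. By (A1), $(T_{\ell,k}-\ell/n)/\sigma$ converges in law to the $k$-th smallest of $m$ standard normal variables. Call its cdf $G_k$.

We have $G_k(t)\ge\Phi(t)^k$ and $1-G_k(t)\ge(1-\Phi(t))^{m+1-k}$. The excess is at least the distance between the $\beta$- and $(1-\beta)$-quantiles of $T_{\ell,k}$. Hence
$$\liminf_n\frac{\mathcal E(\mathrm{QQC})}\sigma\ge\min_{k\in[m]}\big(z_{\beta^{1/k}}+z_{\beta^{1/(m+1-k)}}\big).$$
To conclude, use $z_\beta\sim\sqrt{2\log(1/\beta)}$ as $\beta\to0$, and $k^{-1/2}+(m+1-k)^{-1/2}\ge2\sqrt{2/(m+1)}$. ∎

## Appendix D. Proof of Theorem 5

All limits are taken along an arbitrary sequence with $m,n\to\infty$. Note that $e_N=2z_\beta\sigma/\sqrt m$.

### D.1. Upper bounds

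Algorithm 3 satisfies (4). Indeed, the ordering of the transmitted $U_{i,j}$ is one way of breaking the ties among the transmitted scores. So $K$ is at least its value for uniform scores, with equality when $F$ is continuous. The choice of $\kappa$ then gives (1). We now take uniform scores and fix $I$.

**Step 1: the two scores of an agent move together.** Put $\xi_j=F_{\ell:n}(A_j)$ and $\eta_j=F_{\ell':n}(B_j)$. The pairs $(\xi_j,\eta_j)$ are i.i.d. with uniform marginals. With $d=\ell'-\ell\to\infty$, the spacing $B_1-A_1$ has law $\mathrm{Beta}(d,n+1-d)$. Therefore $(B_1-A_1)/\sigma\to\varepsilon$ in probability, and (A1) gives $\xi_1-\eta_1\to0$ in probability.

Let $\tilde\xi_i=F_{\ell:n}(\tilde A_i)$ and $\tilde\eta_i=F_{\ell':n}(\tilde B_i)$. Apply (A2) to both samples of size $\tilde m$. Their empirical processes at $u_{i-1}$ differ by a centered variable of variance
$$\mathbb P\big(\mathbf 1\{\xi_1\le u_{i-1}\}\ne\mathbf 1\{\eta_1\le u_{i-1}\}\big)\to0.$$
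Since $\tilde m\ge m/I$, it follows that
$$\tilde\xi_i-u_{i-1}=O_P(m^{-1/2}),\qquad\tilde\eta_i-\tilde\xi_i=o_P(m^{-1/2}).\tag{9}$$

**Step 2: expansion of the counts.** Let $\psi=F_{\ell:n}\circ F_{\ell':n}^{-1}$. By (A1), $\psi$ converges to $\Phi(\Phi^{-1}(\cdot)+\varepsilon)$ in $C^1$ on compact subsets of $(0,1)$. This limit maps $u_{i-1}$ to $u_i$, with derivative $\varphi_i/\varphi_{i-1}$.

Let $\mathbb G$ be the empirical process of $\xi_1,\dots,\xi_m$, and put $Z_i=\mathbb G(u_i)/\varphi_i$. We have the exact identities
$$R(\tilde A_i)=m\tilde\xi_i+\sqrt m\,\mathbb G(\tilde\xi_i),\qquad R(\tilde B_i)=m\psi(\tilde\eta_i)+\sqrt m\,\mathbb G(\psi(\tilde\eta_i)).$$
Expand $\psi$ at $u_{i-1}$. By (9), the terms linear in $\tilde\xi_i-u_{i-1}$ and $\tilde\eta_i-u_{i-1}$ cancel in $D_i$ up to $o_P(\sqrt m)$. With (A2), this gives
$$D_i=d_i+\sqrt m\,(Z_i-Z_{i-1})+o_P(\sqrt m),\qquad d_i=m\Big(\frac{\psi(u_{i-1})}{\varphi_i}-\frac{u_{i-1}}{\varphi_{i-1}}\Big),$$
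where $d_i$ is deterministic. Summation by parts gives
$$\sum_{-I<i\le I}\lambda_i(Z_i-Z_{i-1})=Z_0-\bar Z,\qquad\text{where }\bar Z=\sum_{|i|\le I}w_iZ_i.$$

**Step 3: law of the output.** For $c\in\mathbb R$, replace $\kappa$ by
$$\kappa_c=\Big\lceil mF_{\ell:n}(p)-\varphi_0\sum_i\lambda_id_i+c\varphi_0\sqrt m\Big\rceil,$$
and call the output $T_c$. Then $K/m=F_{\ell:n}(p)+\varphi_0(c+Z_0-\bar Z+o_P(1))/\sqrt m$, which tends to $1/2$. Since $\mathbb G(1/2)=\varphi_0Z_0$, (A2) gives
$$\xi_{(K)}=F_{\ell:n}(p)+\varphi_0\big(c-\bar Z+o_P(1)\big)/\sqrt m.$$
By (A1) and the central limit theorem,
$$\frac{\sqrt m\,(T_c-p)}\sigma\Rightarrow\mathcal N(c,\tau_I^2),\qquad\tau_I^2=\frac{\operatorname{Var}\big(\sum_{|i|\le I}\mathbf 1\{X\le i\varepsilon\}\big)}{\big(\sum_{|i|\le I}\varphi_i\big)^2},$$
where $X$ is standard normal.

If $c>\tau_Iz_\beta$, then eventually $\mathbb P(T_c<p)\le\beta$. Hence $\kappa\le\kappa_c$ and $T\le T_c$. The $(1-\beta)$-quantile of $T_c$ is $p+(c+\tau_Iz_\beta+o(1))\sigma/\sqrt m$. Letting $c\downarrow\tau_Iz_\beta$ shows that $\limsup\mathcal E/e_N\le\tau_I$ for Algorithm 3.

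**Step 4: conclusion.** As $I\to\infty$, we have $\varepsilon\sum_i\varphi_i\to1$. Also, $\varepsilon\sum_i(1/2-\mathbf 1\{X\le i\varepsilon\})$ is within $\varepsilon$ of $X$ clipped to $[-\sqrt I,\sqrt I]$. Thus $\tau_I\to1$.

Now run Algorithm 3 on only $m-\lceil m/I\rceil$ of the agents. At most $m$ scores are sent, and $\limsup\mathcal E/e_N\le\tau_I/\sqrt{1-1/I}$. Letting $I$ grow slowly enough with $\min\{m,n\}$ proves the upper bound in (ii).

For QQC, repeat Step 3 with the deterministic index $k=\lceil mF_{\ell:n}(p)+c\varphi_0\sqrt m\rceil$. Then $\bar Z$ is replaced by $Z_0$, whose variance is $1/(4\varphi_0^2)=\pi/2$. This proves the upper bound in (i).

### D.2. Lower bounds

Write $\mathrm{TV}$ for total variation distance. We first recall a standard form of local asymptotic normality.

**Lemma 8.** *Consider a triangular array of pairs of laws $Q_j\ll P_j$, and put $Y_j=dQ_j/dP_j-1$. Suppose that, under the $P_j$, $\sum_j\mathbb E|Y_j|^3\to0$ and $\limsup\sum_j\mathbb EY_j^2\le\tau^2$. Then*
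$$\limsup\mathrm{TV}(\otimes_jP_j,\otimes_jQ_j)\le2\Phi(\tau/2)-1.$$

*Proof.* Pass to a subsequence on which $\sum_j\mathbb EY_j^2\to\tau_0^2\le\tau^2$. The third-moment condition gives $\sum_jY_j\Rightarrow\mathcal N(0,\tau_0^2)$, and also $\sum_jY_j^2\to\tau_0^2$ and $\sum_j|Y_j|^3\to0$ in probability. Hence $\sum_j\log(1+Y_j)\Rightarrow\mathcal N(-\tau_0^2/2,\tau_0^2)$. The distance equals $\mathbb E(1-\prod_j(1+Y_j))_+$, which tends to $2\Phi(\tau_0/2)-1$. ∎

Our alternatives are built from an increasing continuous bijection $G$ of $[0,1]$. Suppose that a protocol satisfies (1) and has excess below $G(p)-p$. For any continuous cdf $H$, consider the event $\{H(\bar S)<p\}$. It has probability at most $\beta$ under $H$, and at least $1-\beta$ under $G\circ H$. Therefore
$$\text{the laws of the transmitted data under $H$ and $G\circ H$ are at distance at least }1-2\beta.\tag{10}$$

**Centralized setting.** Take $H$ uniform. Let $G$ be linear on $[0,p]$ and on $[p,1]$, with $G(p)=p+c\sqrt{\alpha p/N}$ for some $c>0$. Lemma 8 applies to the $N$ scores with $\tau=c$. So (10) can hold along a sequence only if $c\ge2z_\beta$. This gives $\liminf\mathcal E_n/e_N\ge1$ and completes (ii).

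For (i), we first reduce to ranks that are fixed in advance.

**Lemma 9.** *Suppose that $G$ is $C^1$ with $G'\le2$. If a 1-score protocol satisfies (1) and has excess below $G(p)-p$, then*
$$\max_{\boldsymbol\ell\in[n]^m}\mathrm{TV}\big(\otimes_jF_{\ell_j:n},\ \otimes_j(F_{\ell_j:n}\circ G)\big)\ge1-2\beta.$$

*Proof.* We may assume that every message specifies exactly one rank. Given its sorted sample $x$, agent $j$ sends message $\zeta$ with a probability $\pi_j(\zeta\mid x)$ that does not depend on $F$. Collect these probabilities in a vector $\pi(x)$. It is a bounded, symmetric, measurable function on $\mathbb R^n$, and its range has finite dimension. Fix $\eta>0$ and an integer $h\ge n$. Partition the range into finitely many cells of $\ell^1$-diameter at most $\eta$.

By Lebesgue's differentiation theorem, there are arbitrarily large finite subsets of $\mathbb R$ in which every $n$-tuple of distinct points is a Lebesgue point of $\pi$. By Ramsey's theorem, a large enough such set contains $h$ points whose $n$-subsets are all mapped by $\pi$ to the same cell. Let $\bar\pi$ be one of these values of $\pi$.

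Let $H$ be uniform on the union of the intervals of radius $r$ around these $h$ points. For a local sample $S$ drawn from $H$, the scores fall in distinct intervals with probability at least $1-n^2/h$. Hence
$$\limsup_{r\to0}\mathbb E\|\pi(S)-\bar\pi\|_1\le\eta+2mn^2/h.$$
Under $G\circ H$, the expectation is at most $2^n$ times larger. For suitable $\eta$, $h$ and $r$, replacing $\pi$ by the constant $\bar\pi$ therefore changes both laws in (10) arbitrarily little.

After this replacement, the messages are independent of the scores. Given the messages, the disclosed scores are the images under $H^{-1}$ of independent variables with cdfs $F_{\ell_j:n}$, respectively $F_{\ell_j:n}\circ G$. The result now follows from (10), convexity of TV and data processing. ∎

**One score per agent.** Fix $c>0$ and a smooth function $g$ supported in $[-r,r]$, with $g(0)=1$. Put $\delta=c/\sqrt m$ and
$$G(t)=t+\delta\sigma\,g\big((t-p)/\sigma\big).$$
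For large $m$ and $n$, this $G$ meets the requirements of Lemma 9, and $G(p)-p=c\sigma/\sqrt m$.

**Step 1: likelihood ratios.** For $\ell\in[n]$, put $a=(\ell-np)/(n\sigma)$ and $X=(U_{(\ell:n)}-p)/\sigma$. Let $L$ be the likelihood ratio of $F_{\ell:n}\circ G$ to $F_{\ell:n}$, evaluated at $U_{(\ell:n)}$. All constants below are uniform in $\ell$. For $t=p+\sigma x$ with $|x|\le r+1$,
$$\sigma(\log f_{\ell:n})'(t)=\frac{\alpha p(a-x)-\sigma(1-t)}{t(1-t)}=a-x+O\big(\sigma(1+|a|)\big).$$
So $L=1$ when $|X|>r$, and otherwise
$$\log L=\delta\big[g'(X)-(X-a)g(X)\big]+O\big(\delta(\delta+\sigma)(1+|a|)\big).$$
In particular, $|L-1|\le C\delta e^{C|a|}\mathbf 1\{|X|\le r\}$ for some constant $C$. Hoeffding's inequality for the binomial gives
$$\mathbb P(|X|\le r)\le\exp\big(-2\alpha p(|a|-r)_+^2\big).$$
Thus $\mathbb E|L-1|^3=O(\delta^3)$ uniformly in $\ell$, and $\delta^{-2}\mathbb E(L-1)^2\to0$ along any sequence with $|a|\to\infty$. If instead $a$ converges to a finite limit, still denoted by $a$, then (A1) gives
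$$\delta^{-2}\mathbb E(L-1)^2\to\int\big[g'-(x-a)g\big]^2\varphi(x-a)\,dx=\int(g^2+g'^2)\,\varphi(x-a)\,dx.\tag{11}$$
The last equality is an integration by parts.

Let $\mathcal I(g)$ be the supremum of (11) over $a\in\mathbb R$. We have shown that $\limsup\max_\ell\delta^{-2}\mathbb E(L-1)^2\le\mathcal I(g)$. Lemma 8 therefore applies to any choice of $(\ell_j)$, with $\tau=c\sqrt{\mathcal I(g)}$. Combining it with Lemma 9 gives
$$\liminf\mathcal E_1/e_N\ge\mathcal I(g)^{-1/2}.\tag{12}$$

**Step 2: the least favorable direction.** Consider Mills' ratio
$$\Psi(x)=\frac{1-\Phi(x)}{\varphi(x)}=\int_0^\infty e^{-xy-y^2/2}\,dy,$$
and put $g_*(x)=\Psi(|x|)/\Psi(0)$. On $(0,\infty)$, both $\Psi$ and $|\Psi'|$ are bounded and decreasing, with $\Psi\le1/x$ and $|\Psi'|\le1/x^2$. Hence $g_*$ lies in the Sobolev space $H^1(\mathbb R)$. Moreover, $g_*^2+g_*'^2$ is even and decreasing in $|x|$, so the supremum defining $\mathcal I(g_*)$ is attained at $a=0$.

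Since $\Psi'=x\Psi-1$ and $\Psi(0)=\sqrt{\pi/2}$, we have $|g_*'-xg_*|=\sqrt{2/\pi}$ for $x\ne0$. The integration by parts in (11) then gives $\mathcal I(g_*)=2/\pi$.

Smooth compactly supported functions are dense in $H^1(\mathbb R)$, and both $g(0)$ and $\mathcal I(g)$ are continuous on that space. After normalizing so that $g(0)=1$, we can thus make $\mathcal I(g)$ arbitrarily close to $2/\pi$. By (12), $\liminf\mathcal E_1/e_N\ge\sqrt{\pi/2}$. Since $\mathcal E_1\le\mathcal E(\mathrm{QQC})$, this completes (i). ∎
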